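\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\bp}{\mathbb P}
\newcommand{\cone}{\mathcal C}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Hadamard powers below the critical exponent]
{Dimension-free bounds on the failure of Loewner positivity, monotonicity,
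and convexity for Hadamard powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guillot, Khare, and Rajaratnam classified the entrywise powers that are
Loewner positive, monotone, convex, or super-additive on $n\times n$
matrices. Apart from certain integers, all exponents below a critical value
close to $n$ fail. We determine by how much they fail. For $|x|^\alpha$ and
$\sign(x)|x|^\alpha$, each of the four inequalities holds up to an error of
$\alpha^{O(1)}2^{-\alpha}$ times the trace, in every dimension and for every
rank. Our bounds vanish at the exceptional integers, and they are optimal up
to a power of $\alpha$ whenever $n\geq\alpha+3$. We prove the corresponding
result for the complex powers $z^a\bar z^b$, where the rate is
$a^ab^b/(a+b)^{a+b}$. As a consequence we find the asymptotic critical
exponents under a lower bound $\eta$ on the least eigenvalue. They are of
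order $\min\{n,\log(n/\eta)\}$, with explicit leading constants.
\end{abstract}
\maketitle

\section{Introduction and main results}

Entrywise maps $A\mapsto f[A]:=(f(A_{uv}))$ of positive semidefinite matrices
are a classical subject in analysis. They are also used in statistics to
regularize correlation matrices, and there one needs to know whether the
transformed matrix is still positive semidefinite. The basic examples are
\[
f_\alpha(x):=x^\alpha\quad(x\geq0),\qquad
\phi_\alpha(x):=|x|^\alpha,\qquad
\psi_\alpha(x):=\sign(x)|x|^\alpha\quad(x\in\R).
\]

Let $\bp_n(I)$ be the set of $n\times n$ positive semidefinite matrices with
entries in $I\subset\C$, and let $\bp_n^k(I)$ consist of those of rank at
most $k$. Inequalities between matrices refer to the Loewner ordering, and
$\circ$ is the entrywise product. Each of the properties $J$ below requires a
certain matrix $M$ to be positive semidefinite for all $A,B\in\bp_n^k(I)$.
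We call $M$ a \emph{gap matrix} for $J$.
\begin{itemize}
\item \emph{Positivity}: $M=f[A]$.
\item \emph{Monotonicity}: $M=f[A]-f[B]$, where $A\geq B$.
\item \emph{Convexity}:
$M=\lambda f[A]+(1-\lambda)f[B]-f[\lambda A+(1-\lambda)B]$, where $A\geq B$
and $\lambda\in[0,1]$.
\item \emph{Super-additivity}: $M=f[A+B]-f[A]-f[B]$.
\end{itemize}

Guillot, Khare, and Rajaratnam \cite{GKR} completed the classification begun
by FitzGerald and Horn \cite{FH}, Bhatia and Elsner \cite{BE}, and Hiai
\cite{Hiai}. For $2\leq k\leq n$, their main theorem shows that $f_\alpha$,
$\phi_\alpha$, $\psi_\alpha$ have property $J$ exactly when $\alpha$ lies in
\begin{equation}\label{Eclass}
\N\cup[n_J,\infty),\qquad 2\N\cup[n_J,\infty),\qquad
(2\N-1)\cup[n_J,\infty),
\end{equation}
respectively. The \emph{critical exponents} $n_J$ of the four properties are
$n-2$, $n-1$, $n$, $n$.

Later work has treated individual matrices \cite{Jain}, random Wishart
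matrices \cite{Bas}, and prescribed zero patterns \cite{GKRgraph,BGgraph}.
Bouthat and Guillot \cite{BG} recently characterized all entrywise positivity
preservers on a positive interval in fixed dimension. The complex powers
\[
F_{a,b}(re^{i\theta}):=r^{a+b}e^{i(a-b)\theta},\qquad a-b\in\Z,
\]
which are formally $z^a\bar z^b$, were studied in \cite{GKRblock}, where
upper and lower bounds for their critical exponents are given. We always write
$\alpha=a+b$. On the real line, $F_{a,b}$ equals $\phi_\alpha$ if $a=b$ and
$\psi_\alpha$ if $a=b+1$.

The classification \eqref{Eclass} gives no estimate for the gap matrices when
$\alpha$ is below the critical exponent. This is the usual situation in
applications, where $n$ is large and $\alpha$ is moderate. Restricting the
rank does not restore the inequalities, since \eqref{Eclass} is independent of
$k\geq2$. We therefore ask how negative a gap matrix can be.

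\begin{definition}
Given $f:I\to\C$ and a property $J$, the \emph{defect} $\Delta_J^f(n,k)$ is
the infimum of all $\epsilon\geq0$ such that
\[
M\geq-\epsilon\,\tr(M)\Id
\]
for every gap matrix $M$ for $J$ formed from $A,B\in\bp_n^k(I)$.
\end{definition}

Thus \eqref{Eclass} describes the exponents at which the defect is zero. Our
main result gives its size. Throughout, $c$ and $C$ denote positive absolute
constants, which may change from line to line.

\begin{theorem}[Main result]\label{Tmain}
Let $J$ be positivity, monotonicity, convexity, or super-additivity, and let
$f$ and $E(f)$ be as in Table~\ref{Tab}.
\begin{enumerate}
\item For all $1\leq k\leq n$,
\[ \Delta_J^f(n,k)\leq C\alpha^5E(f). \]
\item If $n\geq\alpha+3$ and $2\leq k\leq n$, then
\[ \Delta_J^f(n,k)\geq c\,\alpha^{-4}E(f). \]
For super-additivity this also holds when $k=1$.
\item For matrices with nonnegative entries and $\alpha\geq7$,
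\[
c\,\alpha^{-2}|\sin\pi\alpha|\,4^{-\alpha}\leq\Delta_J^{f_\alpha}(n,k)
\leq C\alpha^5|\sin\pi\alpha|\,2^{-\alpha}.
\]
The upper bound holds for all $n,k$, and the lower bound for
$n\geq2\alpha+3$ and $k\geq3$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|}
\hline
$f$ & Entries & Exponents & $E(f)$\\ \hline\hline
$\phi_\alpha$ & $\R$ & $\alpha\geq7$ & $|\sin(\pi\alpha/2)|\,2^{-\alpha}$\\ \hline
$\psi_\alpha$ & $\R$ & $\alpha\geq7$ & $|\cos(\pi\alpha/2)|\,2^{-\alpha}$\\ \hline
$F_{a,b}$ & $\C$ & $a,b\geq3$, \ $a-b\in\Z$ &
$|\sin\pi b|\,a^ab^b/\alpha^\alpha$\\ \hline
\end{tabular}
\vspace*{2ex}
\caption{The defect for all four Loewner properties, up to a power of
$\alpha$}\label{Tab}
\end{table}

Parts (1) and (2) determine the defect up to a factor that depends on neither
$n$ nor $k$. In particular, matrices of rank two are extremal up to that
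factor. Part (3) falls short of this, as the two exponential rates differ.

We know of no earlier dimension-free bound that decays exponentially in
$\alpha$. The natural approach is to approximate $f$ by a function that
preserves positivity in all dimensions, but this cannot give better than order
$\alpha^{-2}$ (Remark~\ref{Runiform}). Instead we approximate $f[A]$ by the
second moment matrix of fractional powers of Gaussian random variables. The
branch of the fractional power is chosen separately for each sample, and the
Brascamp--Lieb inequality controls the error caused by the branch cut.

Theorem~\ref{Tmain} and its proof lead to a constraint which, unlike rank,
does lower the critical exponents. Write $\diag A$ for the diagonal part of
$A$, and set
\[
\bp_{n,\eta}:=\{A\in\bp_n(\R):A\geq\eta\diag A\}.
\]
A correlation matrix lies in $\bp_{n,\eta}$ when its least eigenvalue is at
least $\eta$. We require $A\in\bp_{n,\eta}$ for positivity and
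super-additivity, and $A-B\in\bp_{n,\eta}$ for monotonicity and convexity.
For either family $\phi_\alpha$ or $\psi_\alpha$, let $CE_J(n,\eta)$ be the
infimum of all $\alpha_0\geq0$ such that $J$ holds under this constraint for
every $\alpha\geq\alpha_0$.

\begin{corollary}\label{Ccrit}
Let $n\geq2$ and $0<\eta\leq1/2$. Put $\omega:=2/(1-\eta)$ for positivity and
$\omega:=2$ for the other three properties. For both families,
\[
|CE_J(n,\eta)-m|\leq C\log(2+m),\qquad\text{where }
m:=\min\Big\{n,\ \frac{\log(n/\eta)}{\log\omega}\Big\}.
\]
\end{corollary}

For example, if $\eta=1/n$ then all four critical exponents equal
$2\log_2n+O(\log\log n)$. If $\eta=2^{-tn}$ with fixed $0<t\leq1$, they equal
$tn+O(\log n)$. So the linear growth in \eqref{Eclass} is caused entirely by
exponentially ill-conditioned matrices.

\subsection*{Organization of the paper}
Section~\ref{Spos} contains the upper and lower bounds for positivity.
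Section~\ref{Sother} transfers them to the other properties and proves
Theorem~\ref{Tmain}. Corollary~\ref{Ccrit} is proved in Section~\ref{Scrit},
and Section~\ref{Send} discusses related questions.

\section{Bounding the failure of Loewner positivity}\label{Spos}

Since $F_{b,a}=\overline{F_{a,b}}$, we may assume $a\geq b$. In this section
$a\geq b\geq1$, $a-b\in\Z$, $F:=F_{a,b}$, and
\begin{equation}\label{ER}
R=R(a,b):=\frac{a^ab^b}{\alpha^\alpha}
=\max\{p^aq^b:p,q\geq0,\ p+q\leq1\}.
\end{equation}
Note that $2^{-\alpha}\leq R\leq2^{1-\alpha}$ when $a-b\in\{0,1\}$.
Non-integer powers of complex numbers are principal values.

We use the geometric Brascamp--Lieb inequality of Ball and Barthe in its
Gaussian form.

\begin{theorem}[{see \cite[\S3.1]{BCLM}}]\label{TBL}
Let $G$ be a standard Gaussian vector in $\R^d$. Suppose the linear maps
$B_\ell:\R^d\to\R^{d_\ell}$ and the numbers $c_\ell>0$ satisfy
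$B_\ell B_\ell^*=\Id$ and $\sum_\ell c_\ell B_\ell^*B_\ell=\Id$. Then for all
nonnegative measurable functions $\Phi_\ell$,
\[
\E\prod_\ell\Phi_\ell(B_\ell G)^{c_\ell}\leq
\prod_\ell\big(\E\,\Phi_\ell(B_\ell G)\big)^{c_\ell}.
\]
\end{theorem}

The main result of this section is stronger than an eigenvalue bound.

\begin{theorem}\label{Tapprox}
Let $A\in\bp_n(\C)$ have unit diagonal, and let $\mu_1,\dots,\mu_n\geq0$ have
sum $1$. Then there is $P\in\bp_n(\C)$ such that
\[
\sum_{u,v=1}^n\mu_u\mu_v\,|F(A_{uv})-P_{uv}|\leq C\alpha^3|\sin\pi b|\,R.
\]
\end{theorem}

Let $G,G'$ be independent standard complex Gaussian vectors in $\C^n$,
normalized by $\E\,GG^*=\Id$. Define
\[
Z:=A^{1/2}G,\qquad Z':=A^{1/2}G',\qquad U_u:=Z_u\overline{Z'_u},\qquad
T_{uv}:=(Z_u\overline{Z_v})^{a-b}\,(U_u\overline{U_v})^b,
\]
and put $\gamma:=\Gamma(a+1)\Gamma(b+1)$. When $b$ is an integer, $T$ is
positive semidefinite and Wick's formula gives $\E T=\gamma F[A]$. The next
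two lemmas provide substitutes for these facts for general $b$.

\begin{lemma}\label{Lmean}
For all $u,v$, we have
$|\gamma^{-1}\E T_{uv}-F(A_{uv})|\leq(2\alpha+3)|\sin\pi b|\,R$.
\end{lemma}

\begin{proof}
Multiplying both $Z_u$ and $Z'_u$ by $e^{i\chi}$ multiplies $T_{uv}$ and
$F(A_{uv})$ by the same unimodular number. So we may assume
$A_{uv}=\rho\in[0,1]$. If $\rho=1$, then $T_{uv}=|Z_u|^{2a}|Z_u'|^{2b}$ has
mean $\gamma$.

Suppose $\rho<1$ and put $\sigma^2:=1-\rho^2$. The variables
$w:=Z_u\overline{Z_v}$ and $w':=Z'_u\overline{Z'_v}$ are independent with the
same law, and $T_{uv}=w^{a-b}(w\overline{w'})^b$. For $s\geq1$, define $g_s$
on $[-\pi,\pi]$ by requiring
\[
\E\big[|w|^sh(\Arg w)\big]=\Gamma(s+1)\int_{-\pi}^\pi h(\theta)g_s(\theta)\,d\theta
\]
for bounded $h$. Writing the density of $(Z_u,Z_v)$ in polar coordinates gives
\begin{align}
g_s(\theta)&=\frac{2\sigma^{2s+2}}{\pi\Gamma(s+1)}\int_0^\infty\!\!\int_0^\infty
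(xy)^{s+1}e^{-x^2-y^2+2\rho xy\cos\theta}\,dx\,dy\label{Eg}\\
&=\frac{(s+1)\sigma^{2s+2}}{\pi}\int_\R
\frac{dt}{(2\cosh t-2\rho\cos\theta)^{s+2}}.\notag
\end{align}
The second line uses the variables $xy$ and $t=\log(x/y)$. Put
$D_\theta:=2-2\rho\cos\theta$. Since $2\cosh t\geq2+t^2$ and
$\int_\R(1+t^2)^{-s-2}dt\leq\sqrt{\pi/(s+1)}$, we get
\begin{equation}\label{Egbound}
g_s(\theta)\leq\sqrt s\;\frac{\sigma^2}{D_\theta^{3/2}}
\Big(\frac{\sigma^2}{D_\theta}\Big)^s.
\end{equation}

\noindent\textbf{Step 1: the mean of $w^a\overline{w'^{\,b}}$.}
Schl\"afli's formula for the modified Bessel function \cite[\S6.22]{Watson}
states that, for $z\geq0$,
\[
\int_{-\pi}^\pi e^{z\cos\theta+is\theta}\,d\theta
=2\pi\sum_{j\geq0}\frac{(z/2)^{s+2j}}{j!\,\Gamma(s+j+1)}
+2\sin(\pi s)\int_0^\infty e^{-z\cosh t-st}\,dt.
\]
We use this with $z=2\rho xy$ to integrate \eqref{Eg} against $e^{is\theta}$.
The series contributes
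\[
\frac{\sigma^{2s+2}}{\Gamma(s+1)}\sum_{j\geq0}
\frac{\Gamma(s+j+1)}{j!}\rho^{s+2j}=\rho^s.
\]
The last integral is at most $e^{-z}/s$. With $q:=(1-\rho)/2$, it follows
from \eqref{Egbound} that
\[
\Big|\frac{\E w^s}{\Gamma(s+1)}-\rho^s\Big|
\leq\frac{2|\sin\pi s|}{s}\,g_s(\pi)\leq|\sin\pi s|\,q^s.
\]
Now $|\sin\pi a|=|\sin\pi b|$, $\rho+q\leq1$, and $2q\leq1$. By independence
and \eqref{ER},
\[
\big|\gamma^{-1}\E\big[w^a\overline{w'^{\,b}}\big]-\rho^\alpha\big|
\leq|\sin\pi b|\,(\rho^aq^b+q^a\rho^b+q^\alpha)\leq3|\sin\pi b|\,R.
\]

\noindent\textbf{Step 2: comparison with $T_{uv}$.}
Let $\theta=\Arg w$ and $\theta'=\Arg w'$. If $|\theta-\theta'|<\pi$, then
$T_{uv}=w^a\overline{w'^{\,b}}$. Otherwise these two numbers differ by at most
$2|\sin\pi b|\,|w|^a|w'|^b$.

The region $|\theta-\theta'|\geq\pi$ has area $\pi^2$, and on it
$\cos\theta'\leq-\cos\theta$. With $x:=\rho\cos\theta$, we have there
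$D_\theta=2(1-x)$ and $D_{\theta'}\geq2(1+x)$. Hence
\[
D_\theta D_{\theta'}\geq4\sigma^2,\qquad
\frac{\sigma^2}{D_\theta}+\frac{\sigma^2}{D_{\theta'}}
\leq\frac{\sigma^2}{1-x^2}\leq1.
\]
By \eqref{Egbound} and \eqref{ER}, on this region
$g_a(\theta)g_b(\theta')\leq\sqrt{ab}\,R/8\leq\alpha R/16$. Therefore
\[
\gamma^{-1}\E\big|T_{uv}-w^a\overline{w'^{\,b}}\big|
\leq\frac{\pi^2}{8}\,\alpha|\sin\pi b|\,R\leq2\alpha|\sin\pi b|\,R.\qedhere
\]
\end{proof}

The second lemma tells us where to place the branch cut. Let $L\geq4$ be
even, put $\zeta_\ell:=e^{2\pi i\ell/L}$, and consider the nonempty polytope
\[
\mathcal Q:=\Big\{p\in[0,\infty)^L:\ \sum_\ell p_\ell=1,\quad
\sum_\ell p_\ell\zeta_\ell=0\Big\}.
\]
It is defined by three real equations. So each vertex has at most three
nonzero coordinates and is determined by its support. The vertex set
$\mathcal V$ therefore has at most $L^3$ elements.

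\begin{lemma}\label{Lcut}
Given $m_1,\dots,m_L>0$, there are arguments $t_\ell$ of $\zeta_\ell$, all in
one half-open interval of length $2\pi$, such that
\[
|t_j-t_{j'}|\geq\pi\quad\Longrightarrow\quad
m_jm_{j'}\leq\max_{p\in\mathcal V}\prod_\ell m_\ell^{2p_\ell}.
\]
\end{lemma}

\begin{proof}
Let $h$ be the maximum of $\sum_\ell p_\ell\log m_\ell$ over $\mathcal Q$. It
is attained at a vertex. By linear programming duality, there are
$\lambda\geq0$ and $\tau\in\R$ with
\[
\log m_\ell\leq h+\lambda\cos(2\pi\ell/L-\tau)\qquad\text{for all }\ell.
\]
Choose $t_\ell\in(\tau-\pi,\tau+\pi]$. If $|t_j-t_{j'}|\geq\pi$, then
$|t_j-\tau|+|t_{j'}-\tau|\geq\pi$, so that
$\cos(t_j-\tau)+\cos(t_{j'}-\tau)\leq0$. Thus $m_jm_{j'}\leq e^{2h}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tapprox}]
Take $L:=2\lceil\sqrt\alpha\,\rceil$ and define the random variables
\[
m_\ell:=\sum_u\mu_u\Big|\frac{Z_u+\zeta_\ell Z'_u}{\sqrt2}\Big|^\alpha,
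\qquad Y:=\sum_{p\in\mathcal V}\prod_\ell m_\ell^{2p_\ell}.
\]
Almost surely all $m_\ell$ and all $U_u$ are nonzero.\medskip

\noindent\textbf{Step 1: construction of $P$.}
Choose $(t_\ell)$ by Lemma~\ref{Lcut}. Up to a common multiple of $2\pi$ there
are only $L$ possible choices, so the choice can be made measurably. Partition
the indices into the sets
\[
S_\ell:=\{u:\Arg(U_u\overline{\zeta_\ell})\in[-\pi/L,\pi/L)\}.
\]
For $u\in S_\ell$, let $\vartheta_u$ be the argument of $U_u$ in
$[t_\ell-\pi/L,\,t_\ell+\pi/L)$. Define
\[
V_u:=Z_u^{a-b}|U_u|^be^{ib\vartheta_u},\qquad P:=\gamma^{-1}\E\,VV^*\geq0.
\]

Let $u\in S_j$ and $v\in S_{j'}$. If $|t_j-t_{j'}|<\pi$, then
$|t_j-t_{j'}|\leq\pi-2\pi/L$ because $L$ is even. In that case
$|\vartheta_u-\vartheta_v|<\pi$, and so $V_u\overline{V_v}=T_{uv}$. In every
case $|\vartheta_u-\vartheta_v|<2\pi$, which gives
\begin{equation}\label{Ejump}
|T_{uv}-V_u\overline{V_v}|\leq2|\sin\pi b|\,|V_u||V_v|.
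\end{equation}

\noindent\textbf{Step 2: the error for one sample.}
For $u\in S_\ell$ and $\delta:=\vartheta_u-t_\ell$,
\[
|Z_u+\zeta_\ell Z'_u|^2=|Z_u|^2+|Z'_u|^2+2|Z_u||Z'_u|\cos\delta
\geq(|Z_u|+|Z'_u|)^2\cos^2\frac{\pi}{2L}.
\]
By \eqref{ER}, $|V_u|=|Z_u|^a|Z'_u|^b\leq R(|Z_u|+|Z'_u|)^\alpha$. Our choice
of $L$ gives $\cos^{-\alpha}(\pi/2L)\leq C$. Hence
\[
\sum_{u\in S_\ell}\mu_u|V_u|\leq CR\,2^{\alpha/2}m_\ell.
\]
Sum \eqref{Ejump} over the at most $L^2$ pairs $(j,j')$ with
$|t_j-t_{j'}|\geq\pi$. Lemma~\ref{Lcut} yields
\begin{equation}\label{Esample}
\sum_{u,v}\mu_u\mu_v|T_{uv}-V_u\overline{V_v}|
\leq C|\sin\pi b|\,L^2R^2\,2^\alpha\,Y.
\end{equation}

\noindent\textbf{Step 3: the mean of $Y$.}
Define $B_\ell:\C^{2n}\to\C^n$ by $B_\ell(g,g'):=(g+\zeta_\ell g')/\sqrt2$.
Then $B_\ell B_\ell^*=\Id$, and for every $p\in\mathcal Q$,
\[
\sum_\ell2p_\ell B_\ell^*B_\ell=\sum_\ell p_\ell
\begin{pmatrix}\Id&\zeta_\ell\Id\\ \overline{\zeta_\ell}\Id&\Id\end{pmatrix}=\Id.
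\]
Each $m_\ell$ is a nonnegative function of $B_\ell(G,G')$. Since $A$ has unit
diagonal, $\E m_\ell=\Gamma(1+\alpha/2)$. We apply Theorem~\ref{TBL} to the
underlying real spaces, once for each $p\in\mathcal V$, with $c_\ell=2p_\ell$
on the support of $p$. This gives
\[
\E Y\leq L^3\,\Gamma(1+\alpha/2)^2.
\]

By Stirling's formula,
$2^\alpha\Gamma(1+\alpha/2)^2\leq C\alpha(\alpha/e)^\alpha$ and
$\gamma\geq2\pi\sqrt{ab}\,R\,(\alpha/e)^\alpha$. Also $ab\geq\alpha/2$. Taking
means in \eqref{Esample}, we conclude that
\[
\sum_{u,v}\mu_u\mu_v|\gamma^{-1}\E T_{uv}-P_{uv}|
\leq CL^5\sqrt\alpha\,|\sin\pi b|\,R\leq C\alpha^3|\sin\pi b|\,R.
\]
Together with Lemma~\ref{Lmean}, this proves the theorem.
\end{proof}

\begin{remark}\label{Runiform}
By Schoenberg's theorem \cite{Sch}, the continuous positivity preservers on
$[-1,1]$ in all dimensions are the series $g(x)=\sum c_jx^j$ with $c_j\geq0$.
These approximate fractional powers poorly. Suppose $|g(x)-x^\alpha|\leq\epsilon$
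on $[0,1]$, where $\alpha\in\frac12+\N$. With $y:=e^{-1/\alpha}$,
\[
c\,\alpha^{-2}(1-\epsilon)\leq\sum_jc_j(y^j-y^\alpha)^2
=g(y^2)-2y^\alpha g(y)+y^{2\alpha}g(1)\leq4\epsilon.
\]
Hence $\epsilon\geq c\,\alpha^{-2}$. Theorem~\ref{Tapprox} avoids this
obstruction because each entry of $P$ may depend on all of $A$ and on $\mu$.
\end{remark}

We turn to the lower bound. The cosine matrices below are those of Bhatia and
Elsner \cite{BE}, which were applied to $\psi_\alpha$ in \cite{GKR}. We need
the size of their negative eigenvalue, and a complex variant.

\begin{proposition}\label{Plower}
Suppose $b\notin\Z$, and let $N:=\lceil a\rceil+\lceil b\rceil+2<\alpha+4$.
For $p\geq q>0$ with $p+q=1$, the rank two correlation matrix
$H:=(p+qe^{2\pi i(u-v)/N})_{u,v=1}^N$ satisfies
\[
\frac{\lambda_{\min}(F[H])}{N}\leq
-\frac{|\sin\pi b|}{2\pi(\alpha+1)(\alpha+2)}\Big(\frac qp\Big)^2p^aq^b.
\]
The same bound, with $p=q=1/2$, holds for the real rank two matrix
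$(\cos(\pi(u-v)/N))_{u,v=1}^N$.
\end{proposition}

\begin{proof}
Put $r:=q/p\leq1$. The binomial series give an absolutely convergent expansion
\[
F(p+qe^{i\theta})=p^\alpha(1+re^{i\theta})^a(1+re^{-i\theta})^b
=\sum_{j\in\Z}\kappa_je^{ij\theta}.
\]
Let $j_0:=\lceil b\rceil+1$ and $j_1:=\lceil a\rceil+1$, so that $N=j_0+j_1$.
The circulant matrix $F[H]/N$ has the eigenvalue
\begin{equation}\label{Eeig}
\sum_{j\equiv-j_0\ (\mathrm{mod}\ N)}\kappa_j
=\sum_{l\geq0}\kappa_{-j_0-lN}+\sum_{l\geq0}\kappa_{j_1+lN}.
\end{equation}
For integers $j>b$, the reflection formula gives
$\binom bj=(-1)^{j-1}\frac{\sin\pi b}{\pi}\int_0^1(1-t)^bt^{j-b-1}dt$. Hence
\[
\kappa_{-j}=p^\alpha\sum_{l\geq0}\binom al\binom b{l+j}r^{2l+j}
=(-1)^{j-1}\frac{\sin\pi b}{\pi}\,p^\alpha r^j
\int_0^1(1-r^2t)^a(1-t)^bt^{j-b-1}\,dt.
\]
So the first sum on the right of \eqref{Eeig} equals
\[
-\frac{|\sin\pi b|}{\pi}\,p^aq^br^{j_0-b}\int_0^1
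\frac{(1-r^2t)^a(1-t)^bt^{j_0-b-1}}{1-(-rt)^N}\,dt.
\]
Since $1<j_0-b<2$, we have $r^{j_0-b}\geq r^2$, and the integral is at least
\[
\frac12\int_0^1(1-t)^\alpha t\,dt=\frac{1}{2(\alpha+1)(\alpha+2)}.
\]
The second sum is negative, by the same computation with $a$ and $b$
exchanged. This proves the first assertion.

If $p=q=1/2$, then $H_{uv}=e^{\pi i(u-v)/N}\cos(\pi(u-v)/N)$. As $F$ is
multiplicative, $F[H]$ is unitarily equivalent to the image of the cosine
matrix.
\end{proof}

\section{Bounding the failure of monotonicity, convexity, and
super-additivity}\label{Sother}

As in \cite{FH,Hiai,GKR}, we pass from positivity to the other properties by
integrating derivatives. For this we need a form of approximate positivity
that survives sums and Schur products. Let $\cone_\epsilon$ be the set of
Hermitian $n\times n$ matrices $M$ with nonnegative diagonal such that
\[
x^*Mx\geq-\epsilon\Big(\sum_u|x_u|\sqrt{M_{uu}}\Big)^2
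\qquad\text{for all }x\in\C^n.
\]

\begin{lemma}\label{Lcone}\hfill
\begin{enumerate}
\item $\cone_\epsilon$ is a closed convex cone. It is stable under entrywise
conjugation, and under $M\mapsto X\circ M$ for every $X\in\bp_n(\C)$.
\item If $M\in\cone_\epsilon$, then $M\geq-\epsilon\tr(M)\Id$ and
$M\geq-n\epsilon\diag M$.
\item If $a,b\geq1$, $a-b\in\Z$, and $A\in\bp_n(\C)$, then
$F_{a,b}[A]\in\cone_\epsilon$ for $\epsilon=C\alpha^3|\sin\pi b|\,R(a,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The triangle inequality in $\R^2$ gives
\[
\Big(\sum_u|x_u|\sqrt{M_{uu}}\Big)^2+\Big(\sum_u|x_u|\sqrt{M'_{uu}}\Big)^2
\leq\Big(\sum_u|x_u|\sqrt{M_{uu}+M'_{uu}}\Big)^2,
\]
so $\cone_\epsilon$ is stable under sums. It is clearly closed, and stable
under conjugation and under the diagonal congruences $M\mapsto yy^*\circ M$.
This proves (1). Both inequalities in (2) follow from Cauchy--Schwarz.

For (3), discard the zero rows of $A$. Since $F_{a,b}$ is multiplicative, (1)
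lets us assume that $A$ has unit diagonal and that $a\geq b$. Given $x$ with
$\sum|x_u|=1$, apply Theorem~\ref{Tapprox} with $\mu_u=|x_u|$. Then
$x^*F_{a,b}[A]x\geq x^*Px-\epsilon\geq-\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]\hfill

\noindent\textbf{(1) Upper bounds.}
It suffices to treat $F=F_{a,b}$ with $a,b\geq3$, since $\phi_\alpha$ and
$\psi_\alpha$ are restrictions of such functions. Let $j,l\geq0$ be integers
with $j+l\leq2$. Testing \eqref{ER} at the maximizer for $(a-j,b-l)$ shows
that $R(a-j,b-l)\leq\alpha^2R(a,b)$. By Lemma~\ref{Lcone}(3),
\begin{equation}\label{Ederiv}
F_{a-j,b-l}[H]\in\cone_\epsilon\quad\text{for all }H\in\bp_n(\C),
\qquad\epsilon:=C\alpha^5|\sin\pi b|\,R(a,b).
\end{equation}
The function $F$ is of class $C^2$ on $\C$. The derivative of $F[\,\cdot\,]$
in the direction $X$ is
\[
D_XF[H]=a\,X\circ F_{a-1,b}[H]+b\,\overline X\circ F_{a,b-1}[H].
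\]
By Lemma~\ref{Lcone}(1), the matrices $F[H]$, $D_XF[H]$, and $D_XD_{X'}F[H]$
lie in $\cone_\epsilon$ whenever $H,X,X'\geq0$. The gap matrices for
monotonicity and convexity are, with $X:=A-B$,
\begin{equation}\label{Eint1}
\int_0^1D_XF[B+tX]\,dt,\qquad
\int_0^1\min\{t(1-\lambda),\lambda(1-t)\}\,D_X^2F[B+tX]\,dt.
\end{equation}
The gap matrix for super-additivity is
\begin{equation}\label{Eint2}
\int_0^1\!\!\int_0^1D_AD_BF[sA+tB]\,ds\,dt.
\end{equation}
So every gap matrix lies in $\cone_\epsilon$, and Lemma~\ref{Lcone}(2)
applies.\medskip

\noindent\textbf{(2) Lower bounds.}
We may assume $a\geq b$ and $b\notin\Z$. Let $H$ be the matrix of
Proposition~\ref{Plower}. For $F_{a,b}$ we take $p=a/\alpha$ and $q=b/\alpha$,
so that $q/p\geq1/\alpha$. For $\phi_\alpha$ and $\psi_\alpha$ we take the
cosine matrix. Since $N<\alpha+4\leq n+1$, we can pad $H$ with zeros to size
$n$. Then
\[
\lambda_{\min}(f[H])\leq-c\,\alpha^{-4}E(f)\tr f[H].
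\]
This settles positivity. For $(A,B)=(H,0)$ and $\lambda=1/2$, the gap matrices
for monotonicity and convexity are positive multiples of $f[H]$. For
super-additivity, write $H=A+B$ with $A,B\geq0$ of rank one, and real if $H$
is real. Then $f[A],f[B]\geq0$, so the gap matrix satisfies $M\leq f[H]$. Both
$\lambda_{\min}(M)$ and $\tr M$ are therefore at most their values for $f[H]$,
and the bound follows.\medskip

\noindent\textbf{(3) Nonnegative entries.}
The function $f_\alpha$ is a restriction of both $\phi_\alpha$ and
$\psi_\alpha$. Since $\min\{|\sin t|,|\cos t|\}\leq|\sin2t|$, the upper bound
follows from (1). For the lower bound, let $\alpha\notin\Z$ and let $H$ be the
cosine matrix for $a=b=\alpha$, padded with zeros. Then
$A:=H\circ H\in\bp_n^3([0,\infty))$ and $f_\alpha[A]=\phi_{2\alpha}[H]$. Take
$B=0$ and $\lambda=1/2$ for monotonicity and convexity, and $B=A$ for
super-additivity. Each gap matrix is a positive multiple of $f_\alpha[A]$, so
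Proposition~\ref{Plower} completes the proof.
\end{proof}

\section{Critical exponents under eigenvalue constraints}\label{Scrit}

\begin{proof}[Proof of Corollary~\ref{Ccrit}]
Let $f=\phi_\alpha$ or $\psi_\alpha$, and put
$\Lambda:=\log(n/\eta)/\log\omega$. Then $\omega\geq2$ and
\begin{equation}\label{ELambda}
n\,\omega^{-\alpha}=\eta\,\omega^{\Lambda-\alpha}.
\end{equation}

\noindent\textbf{Upper bound.}
By \eqref{Eclass}, $CE_J(n,\eta)\leq n$. It remains to verify $J$ for
$\alpha\geq\Lambda+C_1\log(2+\Lambda)$, where $C_1$ is a large absolute
constant. Let $\epsilon=C\alpha^52^{-\alpha}$, so that \eqref{Ederiv} holds.
For $C_1$ large we have $\alpha\geq7$. Moreover, \eqref{ELambda} gives
$n\epsilon(1-\eta)^\alpha\leq\eta$ for positivity, and $n\epsilon\leq\eta$ for
the other properties.

For positivity, let $A\in\bp_{n,\eta}$ and $D:=\diag A$. By
Lemma~\ref{Lcone}(2),
\[
f[A]=f[A-\eta D]+\big(1-(1-\eta)^\alpha\big)D^\alpha
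\geq\big(\eta-n\epsilon(1-\eta)^\alpha\big)D^\alpha\geq0.
\]
For the other properties, all matrices are real, so each integrand in
\eqref{Eint1} and \eqref{Eint2} has the form $X\circ K$. Here
$K\in\cone_\epsilon$, and $X\in\bp_{n,\eta}$ is the constrained matrix. With
$D:=\diag X$, Lemma~\ref{Lcone} gives
\[
X\circ K=(X-\eta D)\circ K+\eta\,D\circ K\geq(\eta-n\epsilon)\,D\circ K\geq0.
\]

\noindent\textbf{Lower bound.}
Fix a large absolute constant $C_2$. We may assume that $m$ is large in terms
of $C_2$, since $CE_J(n,\eta)\geq0$. Let $\alpha$ be the largest element of
$\frac12+\Z$ not exceeding $m-C_2\log m$. Then $7\leq\alpha\leq n-3$ and
$\omega^{\Lambda-\alpha}\geq m^4$. We show that $J$ fails at $\alpha$.

Let $s=0,1,2,1$ for positivity, monotonicity, convexity, and super-additivity,
respectively. The derivative $f^{(s)}$ is a positive multiple of a function
$g\in\{\phi_{\alpha-s},\psi_{\alpha-s}\}$. Take the cosine matrix of
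Proposition~\ref{Plower} for $g$, which has size $N\leq n$. Repeat each row and
column $\lfloor n/N\rfloor$ times, and pad with an identity block. Since
$N\lfloor n/N\rfloor\geq n/2$, this gives an $n\times n$ correlation matrix
$B$ with
\[
\lambda_{\min}(g[B])\leq-c\,n\,\alpha^{-2}2^{-\alpha}.
\]

For positivity, take $A:=(1-\eta)B+\eta\Id\in\bp_{n,\eta}$. Then
$f[A]\leq(1-\eta)^\alpha f[B]+\alpha\eta\Id$. By \eqref{ELambda},
\[
\lambda_{\min}(f[A])\leq\eta\,(\alpha-c\,\alpha^{-2}m^4)<0.
\]

For the other properties, let
$X:=(1-\eta)\mathbf 1_{n\times n}+\eta\Id\in\bp_{n,\eta}$, where
$\mathbf 1_{n\times n}$ is the matrix of ones. Take $A=B+tX$ and $\lambda=1/2$
for monotonicity and convexity, and $A=tX$ for super-additivity. As $t\to0^+$,
the gap matrix divided by $t^s$ tends to a positive multiple of
\[
X^{\circ s}\circ g[B]=(1-\eta)^sg[B]+\big(1-(1-\eta)^s\big)\Id.
\]
By \eqref{ELambda}, the least eigenvalue of this matrix is at most
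$\eta\,(2-c\,\alpha^{-2}m^4)<0$.
\end{proof}

\section{Concluding remarks}\label{Send}

\subsection{Directions in which positivity can fail}
Theorem~\ref{Tmain} bounds the negative eigenvalues independently of $n$. The
corresponding eigenvectors also obey a dimension-free restriction. It follows
by carrying the Schur complement argument of \cite{FH} to second order.

\begin{proposition}
Let $m\geq1$, $\alpha\geq2m-1$, and $A\in\bp_n(\R)$, with $n$ arbitrary. If
$x\in\R^n$ has at most $m$ negative entries, then $x^T\phi_\alpha[A]x\geq0$.
The threshold $2m-1$ cannot be lowered.
\end{proposition}

\begin{proof}
For a set $S$ of indices, let $\mathcal K_S$ be the closure of the cone of
sums $P+Q$, where $P\in\bp_n(\R)$ and $Q$ is symmetric, has nonnegative
entries, and vanishes in the rows indexed by $S$. It suffices to show that
$\phi_\alpha[A]\in\mathcal K_S$ when $\alpha\geq2|S|-1\geq1$. We use induction
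on $|S|$.

Fix $u\in S$. Taking a Schur complement, write $A=yy^T+X$, where $X\geq0$ has
zero $u$th row. The matrix
$P:=\phi_\alpha[yy^T]+\alpha X\circ\psi_{\alpha-1}[yy^T]$ is positive
semidefinite. By convexity of $\phi_\alpha$, the difference
$\phi_\alpha[A]-P$ has nonnegative entries, and its $u$th row is zero. This
settles $|S|=1$. If $|S|\geq2$, then
\[
\phi_\alpha[A]-P=\alpha(\alpha-1)\int_0^1(1-t)\,
X\circ X\circ\phi_{\alpha-2}[yy^T+tX]\,dt.
\]
The Schur product with $X\circ X$ maps $\mathcal K_{S\setminus\{u\}}$ into
$\mathcal K_S$, which completes the induction.

If $n=2m+1$, then one of $\pm x$ always has at most $m$ negative entries. So
sharpness follows from \eqref{Eclass}.
\end{proof}

\subsection{Questions left open}
\begin{enumerate}
\item What is the exponential rate of the defect for matrices with nonnegative
entries? Theorem~\ref{Tmain}(3) places it between $4^{-\alpha}$ and
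$2^{-\alpha}$.
\item What is the correct power of $\alpha$ in Theorem~\ref{Tmain}, and are
the cosine matrices exactly extremal for large $\alpha$? They are not for
$\phi_1$. There the cosine matrix of size $4$ gives the ratio
$-\lambda_{\min}/\tr=(\sqrt2-1)/4$, while the Gram matrix of two mutually
unbiased bases of $\R^4$ gives the larger ratio $1/8$.
\item How does the defect behave when $n<\alpha+3$? There we have only the
upper bound. In particular, our results do not determine the unconstrained
critical exponents of the complex powers considered in \cite{GKRblock}.
\end{enumerate}

\end{document}
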